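\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ParHom}{ParHom}
\DeclareMathOperator{\SParHom}{SParHom}
\DeclareMathOperator{\ParEnd}{ParEnd}
\DeclareMathOperator{\SParEnd}{SParEnd}
\DeclareMathOperator{\pdeg}{pdeg}
\newcommand{\pmu}{\mathrm{p}\mu}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
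\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Picard group of the moduli space of parabolic connections]{Picard group of the moduli space of parabolic connections over a compact Riemann surface of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g\geq 0$, and let $\cM_{pc}$ be the moduli space of stable parabolic connections over $X$ with given rank, degree, flag type, residues and weights. For generic weights, we compute the Picard group of $\cM_{pc}$, and that of its fixed determinant version, in every genus and for all flag types and residues. In genus zero the answer is governed by middle convolution. For $g\geq 2$ we also remove the genericity of the weights, and we show that $\cM_{pc}$ has the same Picard group as the moduli space of stable parabolic bundles. We show that this isomorphism can fail in genus zero and one, and we compute the defect.
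\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Moduli spaces of stable parabolic connections over a smooth projective curve were constructed by Inaba \cite{I} for full flags, and in \cite{IS}, \cite{Al} for flags of any type. This paper is about their Picard groups.

Let $X$ be a compact Riemann surface of genus $g\geq 0$, and let $S\subset X$ consist of $n\geq 1$ points. Fix a rank $r$, a degree $d$ and, at each $x\in S$, positive multiplicities $m^x_1,\ldots,m^x_{\ell_x}$ with sum $r$. We assume that $\ell_x\geq 2$ for at least one $x$. These data form an element $v$ of a lattice $N$ of rank $2+\sum_x(\ell_x-1)$; the definitions are in section \ref{pre}. Let $\alpha=(\alpha^x_i)$ be a system of real weights, and let $\nu=(\nu^x_i)$ be any system of complex residues such that
$$d+\sum_{x\in S}\sum_{i=1}^{\ell_x}m^x_i\nu^x_i=0.$$
We write $\cM_{pc}(v,\nu,\alpha)$ for the moduli space of stable parabolic connections, and $\cM(v,\alpha)$ for that of stable parabolic bundles. We add $\xi\in J:=\Pic^d(X)$ to the notation when the determinant is fixed.

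Extending work of Biswas and Raghavendra \cite{BR}, Singh proved in \cite[Theorem 3.3 and Proposition 3.5]{S} that
\begin{equation}\label{eq:singh}
\Pic(\cM_{pc}(v,\nu,\alpha))\cong\Pic(\cM(v,\alpha)),
\end{equation}
and likewise with fixed determinant, when $g\geq 3$, the flags are full, and $\nu=\alpha$ is rational and generic. The codimension estimate behind \eqref{eq:singh} was extended to partial flags in \cite{AC}, again for $g\geq 3$ and generic weights. For $g\geq 2$, full flags and general residues, the connections on non-simple bundles have codimension at least two by \cite{BIKS}. Arinkin and Lysenko \cite{AL} found the Picard group in rank two over $\PP^1$ for general residues. See also \cite{Ro} for parabolic Higgs bundles.

Let $v^\perp\subset N^\vee$ be the lattice of linear forms vanishing at $v$. As for vector bundles \cite{DN}, determinant line bundles give homomorphisms
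$$\theta:\Pic(J)\oplus v^\perp\longrightarrow\Pic(\cM_{pc}(v,\nu,\alpha)),\qquad
\theta_\xi:v^\perp\longrightarrow\Pic(\cM_{pc}(v,\nu,\alpha,\xi)).$$
Our main result determines both Picard groups for all $g$, $v$, $\nu$ and all generic $\alpha$ (see Theorem \ref{thm:main}). For $g\geq 1$ the map $\theta$ is an isomorphism, so that
\begin{equation}\label{eq:answer}
\Pic(\cM_{pc}(v,\nu,\alpha))\cong\Pic(J)\oplus\Z^{1+\sum_x(\ell_x-1)}.
\end{equation}
The map $\theta_\xi$ is also an isomorphism, with one exception: if $g=1$, $r=2$ and only one flag is non-trivial, then the fixed determinant space has Picard group $\Z^5$. For $g=0$ the map $\theta$ is surjective, and we compute its kernel. If the moduli space has positive dimension, then \eqref{eq:answer} holds once the numbers $\ell_x$ are replaced by those left at the end of Katz's middle convolution algorithm. For full flags no replacement is needed, and in every genus we get (see Corollary \ref{cor:full})
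$$\Pic(\cM_{pc}(v,\nu,\alpha))\cong\Pic(J)\oplus\Z^{1+n(r-1)}.$$

Under a numerical condition on $v$, the maps $\theta$ and $\theta_\xi$ are isomorphisms for \emph{all} weights, generic or not (see Theorem \ref{thm:all}). The condition always holds for $g\geq 2$. For full flags it reads $(r-1)(2g-2+n)\geq 3$. When $g\leq 1$, the weights are not generic and this condition fails, we do not determine the Picard group (see Remark \ref{rmk:left}).

Finally, we find the exact range of genera for \eqref{eq:singh} (see Theorem \ref{thm:comp} and Remark \ref{rmk:fail}). It holds for $g\geq 2$ with no hypothesis on the flag type, the residues or the weights, and it has counterexamples for $g=0$ and $g=1$.

Several of our methods have known models. Counting bundles together with an endomorphism goes back to Beilinson and Drinfeld \cite{BD}; see \cite{CB} for quivers and \cite{So} for parabolic bundles. The use of the scaling action in section \ref{change} follows Nakajima's appendix to \cite{CV}, and \cite{HP}. The spectral surface used there appears in \cite{DDP}, and the interpretation of middle convolution \cite{K} as a change of ruling is in the spirit of \cite{Ra}. The Hilbert schemes in section \ref{low} are a variant of those found by Groechenig \cite{G}.

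\section{Preliminaries}\label{pre}

Fix integers $\ell_x\geq 1$ for $x\in S$. A \emph{quasi-parabolic bundle} $E_*$ is a vector bundle $E$ with flags
$$E_x=E^1_x\supseteq E^2_x\supseteq\cdots\supseteq E^{\ell_x+1}_x=0,\qquad x\in S.$$
Subbundles and quotients carry the induced flags. The \emph{class} of $E_*$ consists of its rank, its degree and the multiplicities $m^x_i=\dim E^i_x/E^{i+1}_x$. It lies in the lattice $N$ of integer tuples
$$\lambda=(\rk\lambda,\ \deg\lambda,\ (m^x_i(\lambda))),\qquad \sum_i m^x_i(\lambda)=\rk\lambda\quad\text{for all }x\in S.$$
A class is \emph{positive} if its rank is positive and its multiplicities are non-negative, and \emph{sincere} if all its multiplicities are positive. Its flag at $x$ is \emph{trivial} if only one multiplicity at $x$ is non-zero. Deleting steps of multiplicity zero does not change the moduli spaces below. Throughout, $v$ is a positive class of rank $r$ and degree $d$.

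Let $\ParHom(E_*,F_*)$ (respectively, $\SParHom(E_*,F_*)$) be the sheaf of homomorphisms taking each $E^i_x$ into $F^i_x$ (respectively, into $F^{i+1}_x$). The dual of $\ParHom(E_*,F_*)$ is $\SParHom(F_*,E_*)(S)$. If $E_*$ and $F_*$ have classes $\lambda$ and $\lambda'$, then $\ParHom(E_*,F_*)$ has Euler characteristic
\begin{equation}\label{eq:chi}
\chi(\lambda,\lambda')=(1-g)\rk\lambda\rk\lambda'+\rk\lambda\deg\lambda'-\rk\lambda'\deg\lambda-\sum_x\sum_{i>j}m^x_i(\lambda)m^x_j(\lambda').
\end{equation}
Put $p(\lambda)=1-\chi(\lambda,\lambda)$ and
\begin{equation}\label{eq:dot}
\lambda\cdot\lambda':=-\chi(\lambda,\lambda')-\chi(\lambda',\lambda)=(2g-2)\rk\lambda\rk\lambda'+\sum_x\sum_{i\neq j}m^x_i(\lambda)m^x_j(\lambda').
\end{equation}
A \emph{decomposition} of $v$ is an expression $v=\lambda_1+\cdots+\lambda_k$ with $k\geq 2$ and all $\lambda_i$ positive. We attach to it the integer
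\begin{equation}\label{eq:Delta}
\Delta=\sum_i\chi(\lambda_i,\lambda_i)-\chi(v,v)=\frac12\sum_i\lambda_i\cdot(v-\lambda_i).
\end{equation}
We call $v$ \emph{$c$-connected} if $\lambda\cdot\lambda'\geq c$ for every decomposition $v=\lambda+\lambda'$. In that case $\Delta\geq ck/2$ for every decomposition. Each non-trivial flag of $v$ contributes at least $1$ to \eqref{eq:dot}. So for $g\geq 2$, a class with a non-trivial flag is $3$-connected. If all the flags of $v$ are full, then $\lambda\cdot\lambda'=(2g-2+n)\rk\lambda\rk\lambda'$.

The stack $\fB$ of quasi-parabolic bundles of class $v$ is smooth and irreducible of dimension $p(v)-1$. Let $\fB_\xi$ be the fibre of $\det:\fB\to J$ over $\xi$, and let $\fU\subset\fB$ be the open substack of \emph{simple} bundles, that is, those with only scalar endomorphisms. The stack of pairs $F_*\subset E_*$, with $F_*$ of class $\lambda$, has dimension $\dim\fB+\chi(\lambda,v-\lambda)$. Hence
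\begin{equation}\label{eq:sub}
\codim\{E_*\in\fB \mid E_*\text{ has a subbundle of class }\lambda\}\geq-\chi(\lambda,v-\lambda).
\end{equation}

A system of \emph{weights} consists of real numbers $0\leq\alpha^x_1<\cdots<\alpha^x_{\ell_x}<1$. It defines $\pdeg\lambda=\deg\lambda+\sum m^x_i(\lambda)\alpha^x_i$ and the slope $\pmu(\lambda)=\pdeg\lambda/\rk\lambda$. It is \emph{generic} if $\pmu(\lambda)\neq\pmu(\lambda')$ for all decompositions $v=\lambda+\lambda'$. Generic weights exist if and only if $v$ is primitive in $N$.

Let $a=(\varepsilon,\nu)$, where $\varepsilon$ and the $\nu^x_i$ are complex numbers. An \emph{$a$-connection} on $E_*$ is a $\C$-linear map $D:E\to E\otimes\Omega^1_X(S)$ such that
$$D(fe)=fD(e)+\varepsilon\,e\otimes df,\qquad(\Res(D,x)-\nu^x_i)E^i_x\subset E^{i+1}_x.$$
For $\varepsilon=1$ this is a parabolic connection, and for $\varepsilon=0$ it is a parabolic Higgs field. We regard $a$ as the linear form $a(\lambda)=\varepsilon\deg\lambda+\sum m^x_i(\lambda)\nu^x_i$. By the residue theorem, $a$ vanishes on the class of any bundle with an $a$-connection. This applies also to its invariant subbundles, and to the direct summands of $E_*$, which inherit $a$-connections by projection.

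Let $\fa$ be the vector space of all $a$ with $a(v)=0$. Call $a\in\fa$ \emph{very general} if $\varepsilon=1$ and $a$ vanishes only on $N\cap\Q v$. Such elements exist because $S\neq\emptyset$. If $v$ is primitive and $a$ is very general, then every $a$-connection of class $v$ is irreducible, and its underlying quasi-parabolic bundle is indecomposable.

The pair $(E_*,D)$ is \emph{stable} if all its non-zero proper invariant subbundles have slope less than $\pmu(v)$. Let $\fM_a$ be the stack of $a$-connections of class $v$, and let $\fM^s_a$ be its stable locus. The latter is a $\Gm$-gerbe over a moduli space $\cM_a=\cM_a(v,\alpha)$, and these spaces are the fibres of a quasi-projective family $\cM_\fa\to\fa$ (see \cite{I}, \cite{IS}, \cite{Al}; real weights can be replaced by rational ones giving the same stability). Thus $\cM_{pc}(v,\nu,\alpha)=\cM_{(1,\nu)}$. Let $\cM_{a,\xi}$ be the fibre of $(E_*,D)\mapsto(\det E,\operatorname{Tr}D)$ over a rank one object $(\xi,D_\xi)$ with the appropriate residues.

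Deformations of $(E_*,D)$ are governed by the self-dual complex
$$C:\ \ParEnd(E_*)\xrightarrow{[D,\,\cdot\,]}\SParEnd(E_*)\otimes\Omega^1_X(S).$$
If the pair has only scalar endomorphisms, then the trace-free part of $\HH^2(C)$ is zero, and $\HH^1(C)$ is a symplectic vector space of dimension $2p(v)$. Consequently the determinant map on $\cM_\fa$ is smooth, $\cM_\fa\to\fa$ is smooth of relative dimension $2p(v)$, and each $\cM_a$ has trivial canonical bundle.

\begin{lemma}\label{lem:torsor}
For $a\in\fa$, the forgetful map $\fM_a|_\fU\to\fU$ is a torsor under a vector bundle. It therefore induces an isomorphism of Picard groups over every open substack of $\fU$. The same holds with fixed determinant.
\end{lemma}

\begin{proof}
Since $a(v)=0$, the determinant of a family of bundles has, locally on the base, an $\varepsilon$-connection with residues $\sum_i m^x_i\nu^x_i$. Its local lifts to $a$-connections form a torsor under the trace-free part of $\SParEnd(E_*)\otimes\Omega^1_X(S)$. The first cohomology of this sheaf is dual to the space of trace-free endomorphisms of $E_*$, which is zero on $\fU$. The lemma follows by base change.
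\end{proof}

The forms $\rk$, $\chi_0=\deg+(1-g)\rk$ and $m^x_i$ with $i\geq 2$ are a basis of $N^\vee$. Fix $o\in X$. Let $w\mapsto L_w$ be the homomorphism $N^\vee\to\Pic(\fB)$ sending these forms to the line bundles with fibres
$$\det E_o,\qquad \det R\Gamma(X,E),\qquad \det(E^i_x/E^{i+1}_x).$$
Modulo pull-backs from $J$, the bundle $L_w$ is independent of $o$, and $L_{m^x_1}$ equals $\det(E^1_x/E^2_x)$. The following is known (compare \cite{LS}).

\begin{proposition}\label{prop:stack}
If $v$ is sincere and $r\geq 2$, then $\Pic(\fB)=\Pic(J)\oplus N^\vee$ and $\Pic(\fB_\xi)=N^\vee$.
\end{proposition}

\begin{proof}
Since $\fB$ is a product of flag bundles over the stack of vector bundles, we may assume that all $\ell_x=1$. The stack of bundles with an isomorphism $\det E\cong\xi$ has Picard group $\Z L_{\chi_0}$ (\cite[Proposition 9.2]{BL}, \cite[Proposition 4.2.3]{BH}). The kernel of the restriction from $\Pic(\fB)$ to this group is the Picard group $\Pic(J)\oplus\Z L_{\rk}$ of the stack of line bundles \cite[Theorem 5.3.1]{BH}. This gives the first equality. The same stack is the $\Gm$-torsor of $L_{\rk}$ over $\fB_\xi$, and $L_{\rk}$ has infinite order because scalars act non-trivially on it. This gives the second.
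\end{proof}

Scalar automorphisms act on $L_w$ with weight $w(v)$, and $\Pic(\cM_a)$ is the group of line bundles of weight zero on $\fM^s_a$. So pull-back defines, for each $a\in\fa$, the maps
$$\theta:\Pic(J)\oplus v^\perp\longrightarrow\Pic(\cM_a),\qquad\theta_\xi:v^\perp\longrightarrow\Pic(\cM_{a,\xi}).$$

\section{Picard group of the moduli spaces}\label{Pic}

We compare $\cM_a$ with the stack of simple bundles, which does not depend on the weights.

\begin{lemma}\label{lem:crit}
Let $v$ be sincere, $r\geq 2$ and $a\in\fa$. Suppose that each of the open inclusions
$$\fU\subset\fB,\qquad\fM^s_a|_\fU\subset\fM^s_a,\qquad\fM^s_a|_\fU\subset\fM_a|_\fU$$
has complement of codimension at least two. Then $\cM_a$ is non-empty and irreducible, and $\theta$ and $\theta_\xi$ are isomorphisms.
\end{lemma}

\begin{proof}
All these stacks are smooth. Lemma \ref{lem:torsor} gives the first assertion, together with
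$$\Pic(\fB)=\Pic(\fU)=\Pic(\fM_a|_\fU)=\Pic(\fM^s_a|_\fU)=\Pic(\fM^s_a).$$
Now take weight zero parts and use Proposition \ref{prop:stack}. Tensoring by degree zero line bundles with holomorphic $\varepsilon$-connection preserves all the open substacks, and acts transitively on the determinants. So the same codimension bounds hold with fixed determinant, and the same proof applies to $\theta_\xi$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $Z\subset\fB$ be an integral locally closed substack of finite type on which the dimension of the space of endomorphisms is a constant $e\geq 2$. There are a decomposition $v=\lambda_1+\cdots+\lambda_k$ and an integer $1\leq b\leq k$ such that, with $\Delta$ as in \eqref{eq:Delta},
$$\codim(Z,\fB)\geq\Delta-b+2,\qquad\codim(\fM^s_a|_Z,\fM^s_a)\geq\Delta-b+1.$$
If the members of $Z$ are indecomposable, then $b=1$. If they are semistable for some system of weights, then all $\lambda_i$ have the same slope for those weights.
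\end{lemma}

\begin{proof}
Let $f$ be a nilpotent endomorphism of a quasi-parabolic bundle $E_*$. Filter $E$ by the subbundles $\ker f^j$, and let $\lambda_j$ be the classes of the non-zero graded pieces. Let $\fp\supset\fn$ be the subsheaves of $\ParEnd(E_*)$ which preserve, respectively lower, this filtration. Two flags in a vector space can be split simultaneously, so $\chi(\fp/\fn)=\sum\chi(\lambda_j,\lambda_j)$.

Deformations of the filtered bundle together with $f\in H^0(\fn)$ are governed by the complex $[f,\cdot\,]:\fp\to\fn$. At the generic point of $X$, the centralizer of $f$ lies in $\fp$ and has dimension $\sum(\rk\lambda_j)^2=\rk\fp-\rk\fn$. Thus the cokernel of $[f,\cdot\,]$ is torsion, and $\HH^2$ of this complex vanishes. The stack of such objects therefore has dimension at most
$$\dim\HH^1-\dim\HH^0=-\sum_j\chi(\lambda_j,\lambda_j).$$

An arbitrary endomorphism has constant eigenvalues, say $b$ of them, and $E_*$ is the direct sum of its generalized eigenbundles. Apply the above to each summand, and list all the resulting classes as $\lambda_1,\ldots,\lambda_k$. The pairs $(E_*,f)$ with given discrete data then have dimension at most $b-\sum\chi(\lambda_i,\lambda_i)$. If $f$ is not a scalar, then $k\geq 2$.

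The non-scalar pairs over $Z$ form a stack of dimension $\dim Z+e$, and there are only countably many discrete data. So for one of the data occurring over $Z$ we have
$$\dim Z+e\leq b-\sum_i\chi(\lambda_i,\lambda_i)=p(v)-1+b-\Delta.$$
This gives the first inequality. The $a$-connections on a member of $Z$, if there are any, form an affine space of dimension $h^1(\ParEnd(E_*))=e+p(v)-1$. Hence $\dim\fM_a|_Z\leq 2p(v)-2+b-\Delta$, while $\fM^s_a$ has pure dimension $2p(v)-1$. This gives the second inequality. Finally, an endomorphism of an indecomposable bundle has a single eigenvalue, and a non-zero kernel of an endomorphism of a semistable bundle has the slope of that bundle.
\end{proof}

\begin{lemma}\label{lem:red}
Let $R\subset\fM_a|_\fU$ be an integral locally closed substack consisting of reducible connections. Then $\codim R\geq\Delta-k+1$ for some decomposition $v=\lambda_1+\cdots+\lambda_k$.
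\end{lemma}

\begin{proof}
Every point of $R$ has a filtration by invariant subbundles with irreducible quotients. By countability, the filtered objects whose quotients are irreducible of certain fixed classes $\lambda_1,\ldots,\lambda_k$ dominate $R$. Let $C_\fp\supset C_\fn$ be the subcomplexes of $C$ which preserve, respectively lower, the filtration. By generic smoothness, at a suitable general point the tangent space of $R$ lies in
$$A=\operatorname{Im}\big(\HH^1(C_\fp)\to\HH^1(C)\big).$$
The complex $C_\fn$ is Serre dual to $C/C_\fp$. So the symplectic orthogonal $A^\perp$ is the image of $\HH^1(C_\fn)$, and $A/A^\perp$ is a subquotient of $\HH^1(C_\fp/C_\fn)$. The latter has dimension $2\sum p(\lambda_i)$, since irreducible connections have only scalar endomorphisms. As $\dim A+\dim A^\perp=2p(v)$, we get $\dim A\leq p(v)+\sum p(\lambda_i)$. Therefore
$$\codim R\geq p(v)-\sum_i p(\lambda_i)=\Delta-k+1.\qedhere$$
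\end{proof}

\begin{theorem}\label{thm:all}
Let $v$ be sincere and $3$-connected, with $r\geq 2$. Then for every $a\in\fa$ and every system of weights, $\cM_a(v,\alpha)$ is non-empty and irreducible, and $\theta$ and $\theta_\xi$ are isomorphisms. In particular this holds if $g\geq 2$ and some flag is non-trivial, and it holds for full flags if $(r-1)(2g-2+n)\geq 3$.
\end{theorem}

\begin{proof}
Every decomposition has $\Delta-k\geq k/2\geq 1$. Lemma \ref{lem:end} gives the first two conditions of Lemma \ref{lem:crit}. Irreducible connections are stable, so Lemma \ref{lem:red} gives the third.
\end{proof}

\section{Change of the parabolic data}\label{change}

In this section $v$ is primitive and the weights are generic. We first show that the Picard group depends neither on $a$ nor on $\alpha$.

\begin{lemma}\label{lem:BB}
Let $\Gm$ act on a smooth quasi-projective variety $Z$ so that $\lim_{t\to 0}t\cdot z$ exists for all $z\in Z$. Let $f:Z\to V$ be a smooth equivariant morphism to a vector space with the scaling action. Then each fibre $Z_a$ meets every component of $Z$ in a non-empty irreducible set, and $\Pic(Z)\to\Pic(Z_a)$ is an isomorphism.
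\end{lemma}

\begin{proof}
We may assume that $Z$ is connected. By \cite[Theorem 4.1]{BB}, $Z$ is the disjoint union of the attracting sets $Z_F$ of the components $F$ of the fixed locus. Zariski locally over $F$, the set $Z_F$ is the product of $F$ and a representation with positive weights. On such a product, $f$ is linear in the coordinates of weight one, and it is fibrewise surjective because $f$ is smooth along $F$. So the scheme $Z_F\cap Z_a$ is also an affine space bundle over $F$, and its codimension in $Z_a$ equals that of $Z_F$ in $Z$.

Order the $F$ by the weights of an equivariant projective embedding. Then $Z$ is an increasing union of open sets $U_j$ such that $U_1$ and each $U_{j+1}\setminus U_j$ is a single $Z_F$. We claim that restriction from $U_j$ to $U_j\cap Z_a$ is bijective on units and on Picard groups. For $j=1$, both spaces have the units and the Picard group of $F$. Adding a stratum of codimension at least two changes neither. For a stratum of codimension one, apply the five lemma to
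$$1\to\cO(U_{j+1})^*\to\cO(U_j)^*\to\Z\to\Pic(U_{j+1})\to\Pic(U_j)\to 0$$
and its analogue on $Z_a$. The map between the two copies of $\Z$ is the identity, since $Z_F\cap Z_a$ is reduced and irreducible. This proves the claim. Also $U_1\cap Z_a$ is irreducible and dense in $Z_a$.
\end{proof}

\begin{proposition}\label{prop:indep}
For all $a\in\fa$ and all generic $\alpha$, the spaces $\cM_a(v,\alpha)$ have the same number of components, and their Picard groups are isomorphic compatibly with $\theta$. The same holds for $\cM_{a,\xi}$ and $\theta_\xi$.
\end{proposition}

\begin{proof}
Let $\Gm$ act on $\cM_\fa$ by scaling $D$. Every semistable parabolic $\varepsilon$-connection has a semistable limit under this action as $t\to 0$. This is Simpson's theorem \cite{Si}, in the parabolic form given in \cite[Proposition A.3]{CFW}. The limit is stable since $\alpha$ is generic. So Lemma \ref{lem:BB} applies to $\cM_\fa\to\fa$, and $\theta$ factors through $\Pic(\cM_\fa)$. This gives the independence of $a$. For very general $a$ all connections are irreducible, so $\cM_a(v,\alpha)$ does not depend on $\alpha$. For fixed determinant, apply the lemma to the fibre of $\cM_\fa\to J$ over $\xi$, which maps smoothly to the vector space of pairs $(a,D_\xi)$.
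\end{proof}

\begin{corollary}\label{cor:two}
Let $v$ be primitive and sincere, with $r\geq 2$. If $v$ is $1$-connected, then $\cM_a$ is irreducible or empty. If $v$ is $2$-connected, then $\cM_a$ is non-empty, and $\theta$ and $\theta_\xi$ are isomorphisms.
\end{corollary}

\begin{proof}
We may take $a$ very general. Then $\fM^s_a=\fM_a$, and its image in $\fB$ consists of indecomposable bundles. If $v$ is $c$-connected with $c\geq 1$, then Lemma \ref{lem:end} with $b=1$ shows that the complement of $\fM_a|_\fU$ in $\fM_a$ has codimension at least $c$. For $c=1$ this gives the first assertion. For $c=2$ we also have $\Delta-b+2\geq 2$ for all decompositions and all $b\leq k$. So Lemma \ref{lem:crit} applies.
\end{proof}

Next we change $v$. Consider the following automorphisms $\gamma$ of $N$.
\begin{itemize}
\item[(P)] A permutation of the multiplicities at one point of $S$.
\item[(H)] The map which fixes the multiplicities and replaces $\deg$ by $\deg\pm m^x_i$.
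\item[(R)] For $g=0$, the involution $s$ which fixes $\chi_0$ and all $m^x_i$ with $i\geq 2$, and satisfies
$$\rk(s\lambda)=\sum_x\sum_{i\geq 2}m^x_i(\lambda)-\rk\lambda.$$
\end{itemize}
Call $a=(0,\nu)\in\fa$ \emph{Higgs-general} if $a(\lambda)=0$ only when the multiplicities of $\lambda$ are proportional to those of $v$. Then the numbers $\nu^x_i$ at each $x$ are distinct. Moreover, stability is independent of $\alpha$, and can be tested with the slope $\chi_0/\rk$.

\begin{proposition}\label{prop:sym}
Let $a$ be Higgs-general for $v$, and let $\gamma$ be of type {\rm(P)}, {\rm(H)} or {\rm(R)}. In case {\rm(R)}, assume that $v$ has a non-trivial flag and $\cM_a(v)\neq\emptyset$. Then $\gamma v$ is positive, and there are a Higgs-general $a'$ for $\gamma v$ and an isomorphism
$$\cM_a(v)\cong\cM_{a'}(\gamma v)$$
which pulls $\theta(w)$ back to $\theta(w\circ\gamma)$ modulo $\Pic(J)$, for all $w\in(\gamma v)^\perp$. It commutes with the determinant maps up to translation.
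\end{proposition}

\begin{proof}
Let $t$ be a local coordinate at $x\in S$, and write covectors as $y\,dt$. Let $Y$ be obtained from $T^*(X\setminus S)$ by adding, for each $x$ and $i$, the line $\Xi^x_i=\{t=0\}$ of the chart with coordinates $(t,\,y-\nu^x_i/t)$. The projection $\varpi:Y\to X$ is affine. Indeed, near $x$ we have
$$\varpi_*\cO_Y=\cO_X[\phi,\,P(\phi)/t],\qquad\phi=ty,\quad P(\phi)=\prod_i(\phi-\nu^x_i).$$
An $a$-connection is the same as a logarithmic Higgs field whose residue at each $x$ is killed by $P$; the flags are determined by the eigenspaces. So it is a vector bundle with an action of $\varpi_*\cO_Y$. In other words, $F\mapsto E=\varpi_*F$ identifies the sheaves on $Y$ of pure dimension one and proper support with the $a$-connections, also in flat families. The $\nu^x_i$-eigenspace in $E_x$ is $H^0(F|_{\Xi^x_i})$.

Renumbering the lines gives (P). Tensoring $F$ by $\cO_Y(\pm\Xi^x_i)$ gives (H). This operation preserves the eigenspaces, twists $\det E$ by a fixed line bundle, and changes $\det R\Gamma(X,E)$ by the determinant of the $\nu^x_i$-eigenspace or its inverse. It preserves stability, because all subsheaves of $F$ have multiplicities proportional to those of $F$.

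Now let $g=0$. Choose a coordinate $z$ with $\infty\notin S$, write covectors as $y\,dz$, and put
$$c=\sum_x\nu^x_1,\qquad c^x_i=\nu^x_i-\nu^x_1,\qquad u=y-\sum_x\frac{\nu^x_1}{z-x},\qquad z'=z+\frac cu.$$
The numbers $c$ and $c+c^x_i$ are values of $a$ on positive classes of rank one. They are non-zero, since $v$ has a non-trivial flag. Choose $a'=(0,\nu')$ for which the corresponding numbers are $c'=-c$ and $c'^x_i=c+c^x_i$ for $i\geq 2$. Then $a'\circ s=a$. Let $\varpi':Y'\to\PP^1$ be the surface attached to $\nu'$.

Let $Y_1\subset Y$ be the complement of the lines $\Xi^x_i$ with $i\geq 2$. It is covered by the $(z,u)$-plane and a neighbourhood of $\varpi^{-1}(\infty)$ with coordinates $1/z$ and
$$z^2u+cz=\frac{c}{1/z-1/z'}.$$
Hence $(z,z')$ identifies $Y_1$ with the complement of the diagonal in $\PP^1\times\PP^1$. The same holds for $Y'_1$, and exchanging the two factors gives an isomorphism $Y_1\to Y_1'$, $(z,u)\mapsto(z',u)$. Near $\Xi^x_i$, $i\geq 2$, use the coordinates $t=z-x$ and $\psi=u-c^x_i/t$, and put $t'=z'-x$. Then
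$$\frac{t'}{t}=\frac{c+c^x_i+t\psi}{c^x_i+t\psi},\qquad u-\frac{c'^x_i}{t'}=\frac{t}{t'}\,\psi.$$
So $t'/t$ is a unit along $\Xi^x_i$, and the map extends across this line. By symmetry its inverse extends too. We thus identify $Y$ with $Y'$, and $\Xi^x_i$ with $\Xi'^x_i$ for $i\geq 2$.

A sheaf $F$ now gives two Higgs bundles $E=\varpi_*F$ and $E'=\varpi'_*F$. They have the same cohomology, and the same eigenspaces for $i\geq 2$. The function $h=z'-z$ is a flat morphism $Y\to\PP^1$ with reduced fibres
$$h^{-1}(0)=\coprod_{x,\ i\geq 2}\Xi^x_i,\qquad h^{-1}(\infty)=\varpi^{-1}(\infty)\sqcup\varpi'^{-1}(\infty).$$
For a family $F$ over a smooth base $T$, the complex $Rh_*F$ on $\PP^1\times T$ is perfect. Its restrictions to $\{0\}\times T$ and $\{\infty\}\times T$ have equal ranks and isomorphic determinants. This gives
$$\rk E+\rk E'=\sum_{x,\ i\geq 2}m^x_i,\qquad\det E_\infty\otimes\det E'_\infty\cong\bigotimes_{x,\ i\geq 2}\det(E^i_x/E^{i+1}_x).$$
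So passing from $E$ to $E'$ acts on classes by $s$, and $L_w$ corresponds to $L_{w\circ s}$. In particular $sv$ is positive. For all non-zero subsheaves of a sheaf $F$ of class $v$, the two ranks are in the same ratio as for $F$. Hence the two notions of stability agree.
\end{proof}

\section{Moduli spaces in genus zero and one}\label{low}

For $g=0$, call a positive class \emph{reduced} if $m^x_1\geq m^x_2\geq\cdots$ for all $x$, and either $r=1$ or $\sum_x(r-m^x_1)\geq 2r$. The last inequality says that $s$ does not lower the rank.

Suppose that $2g-2+\sum_x(1-1/\ell_x)=0$. Then \eqref{eq:dot} gives
\begin{equation}\label{eq:neg}
\lambda\cdot\lambda=-\sum_x\sum_i\Big(m^x_i(\lambda)-\frac{\rk\lambda}{\ell_x}\Big)^2.
\end{equation}
In this situation, we call $\lambda$ \emph{balanced} if $m^x_i(\lambda)=\rk\lambda/\ell_x$ for all $x$ and $i$. Balanced classes have zero product with every class. All other classes have $\lambda\cdot\lambda\leq-2$, since $\lambda\cdot\lambda$ is even.

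Let $\delta$ be a balanced class of degree zero whose multiplicities at some $x_0\in S$ equal $1$. For $g=1$ this means that $\delta$ has rank one. A class is of \emph{Hilbert type} if it is obtained from $k\delta$, $k\geq 2$, by splitting the last multiplicity $k$ at $x_0$ into two multiplicities $(k-1,1)$.

\begin{lemma}\label{lem:class}
Let $v$ be sincere with a non-trivial flag. Assume that $g=1$, or that $g=0$ and $v$ is reduced. If $v$ is not $2$-connected, then either $g=0$ and $v$ is balanced, or operations {\rm(P)} and {\rm(H)} take $v$ to a class of Hilbert type.
\end{lemma}

\begin{proof}
If some multiplicity equals $1$, then (H) changes the degree arbitrarily. So only the multiplicities matter.

Let $g=1$. By \eqref{eq:dot}, exactly one flag is non-trivial, and at that point $\sum_{i\neq j}m_i(\lambda)m_j(\lambda')=1$ for some decomposition. Say $m_i(\lambda)=m_j(\lambda')=1$. Then no third index occurs in $\lambda$ or $\lambda'$, and $m_j(\lambda)m_i(\lambda')=0$. So the multiplicities of $v$ there are $r-1$ and $1$.

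Let $g=0$. The numbers $r$ and $\dim E^i_x$, $i\geq 2$, form a dimension vector for a star-shaped quiver, whose symmetrized Euler form is $-\lambda\cdot\lambda'$. This vector lies in the fundamental region, since $v$ is reduced. By \cite[Corollary 5.7 and Theorem 8.1]{CB}, if a sincere vector in the fundamental region is a sum of two non-zero dimension vectors with symmetrized Euler form greater than $-2$, then one of the following holds.
\begin{enumerate}
\item The quiver is extended Dynkin, and the vector is a multiple of the minimal imaginary root.
\item Two adjacent vertices have dimension $1$.
\item The quiver consists of two parts joined by one edge. One part is extended Dynkin and carries $k\geq 2$ times its minimal imaginary root, and the edge joins an extending vertex of it to a vertex of dimension $1$.
\end{enumerate}
In the first case $v$ is balanced. Dimensions decrease strictly along the legs of the star. So the second case is impossible, and in the third case the other part is a single vertex. This is the Hilbert type.
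\end{proof}

\begin{proposition}\label{prop:bal}
Let $g=0$, let $v$ be primitive and balanced, and let $\alpha$ be generic. Then $\cM_a$ is an irreducible surface, and $\theta$ is an isomorphism.
\end{proposition}

\begin{proof}
Take $a$ very general, so that $\fM^s_a=\fM_a$. On $\fB$ we use the auxiliary weights $(i-1)/\ell_x$. For them, \eqref{eq:chi} gives
$$\chi(\lambda,v)=r\rk\lambda\,\big(\pmu(v)-\pmu(\lambda)\big).$$
Let $\lambda$ be positive with $\pmu(\lambda)>\pmu(v)$. We have $\chi(\lambda,v-\lambda)=\chi(\lambda,v)+\frac12\lambda\cdot\lambda$. This is at most $-2$ if $\lambda$ is not balanced. If $\lambda$ is balanced, it equals the negative integer $d\rk\lambda-r\deg\lambda$, which is divisible by every $\ell_x$, and so it is again at most $-2$. By \eqref{eq:sub}, the bundles which are not semistable have codimension at least two in $\fB$.

Indecomposable bundles are semistable for these weights \cite[Proposition 5.5]{GL}. Indeed, extensions of $Q_*$ by $F_*$ are Serre dual to maps $F_*\to Q_*\otimes\omega_*$, where the parabolic line bundle $\omega_*$ has parabolic degree $-2+\sum_x(1-1/\ell_x)=0$. So Harder--Narasimhan filtrations split. In particular $\fM_a$ lies over the semistable locus.

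On the semistable locus, the classes $\lambda_i$ in Lemma \ref{lem:end} have the slope of $v$. None of them is balanced, for it would then be proportional to the primitive class $v$ and have smaller rank. Therefore $\lambda_i\cdot(v-\lambda_i)=-\lambda_i\cdot\lambda_i\geq 2$, and $\Delta\geq k$. Since $b=1$ on the image of $\fM_a$, the conditions of Lemma \ref{lem:crit} hold. Finally $p(v)=1$.
\end{proof}

\begin{proposition}\label{prop:hilb}
Let $v$ be of Hilbert type, and let $\alpha$ be generic. Then $\cM_a$ is non-empty and irreducible, and $\theta$ is an isomorphism. If $g=1$, then $\theta_\xi$ is an isomorphism for $r\geq 3$, and $\Pic(\cM_{a,\xi})\cong\Z^5$ for $r=2$.
\end{proposition}

\begin{proof}
Let $\lambda\mapsto\lambda^\circ\in N^\circ$ be the map which merges the last two steps at $x_0$, so that $v^\circ=k\delta$. Let $m_*$ and $m^\circ$ be the last multiplicities at $x_0$ on $N$ and on $N^\circ$. We take $o=x_0$. If $v=\lambda+\lambda'$ is a decomposition with $m_*(\lambda)=0$, then
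$$\lambda\cdot\lambda'=-\lambda^\circ\cdot\lambda^\circ+m^\circ(\lambda^\circ)\geq 1$$
by \eqref{eq:neg}. So $\cM_a$ is irreducible or empty, by Corollary \ref{cor:two}. Also $p(v)=k$.

Choose Higgs-general residues for $\delta$, and let $\Sigma$ be the corresponding moduli space. It is an irreducible surface, equal to $J\times\mathbb{A}^1$ when $g=1$, and its points are irreducible Higgs bundles. Since $m^\circ(\delta)=1$, it has a universal family $\cP$ whose last flag step at $x_0$ is $\cO_\Sigma$. By Proposition \ref{prop:indep}, we may take for $a$ the same residues, with the last one at $x_0$ repeated, and $\varepsilon=0$. We first show that $\cM_a$ is isomorphic to $H=\Hilb^k(\Sigma)$.

For a sheaf $T$ of finite length on $\Sigma$, let $\Psi(T)$ be the direct image of $\cP\otimes T$ on $X$. The functor $\Psi$ is exact. It takes values in the abelian category of semistable logarithmic Higgs bundles of degree zero, in which the $\cP_\sigma$, $\sigma\in\Sigma$, are pairwise non-isomorphic simple objects. For $Z\in H$, the bundle $\Psi(\cO_Z)$ has class $k\delta$, and its last flag step at $x_0$ is $H^0(\cO_Z)$. Adding the line $\C\cdot 1$ to the flag gives an $a$-connection of class $v$.

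We claim that every non-zero morphism $\varphi:\Psi(\cO_Z)\to\cP_\sigma$ comes from a non-zero map $\cO_Z\to\cO_\sigma$, where $\cO_\sigma$ is the skyscraper sheaf. We may assume that $Z$ is supported at $\sigma$, with maximal ideal $\fm$. Let $j$ be the largest integer such that $\varphi$ is non-zero on $\Psi(\fm^j\cO_Z)$. If $j\geq 1$, multiplication by a suitable element of $\fm^{j-1}$ gives a morphism $\Psi(\cO_\Sigma/\fm^2)\to\cP_\sigma$ which is non-zero on $\cP_\sigma\otimes\fm/\fm^2$. Its restriction there is a non-zero tangent vector at $\sigma$, and the morphism splits the first order deformation of $\cP_\sigma$ in that direction. This is impossible for a universal family. So $j=0$, which proves the claim.

Let $F$ be a non-zero proper invariant subbundle of $\Psi(\cO_Z)$. Then $\deg F\leq 0$. After merging, its multiplicities are those of $j\delta$ for some $j$. If $\eta\in(0,1)$ is the difference of the last two weights at $x_0$, then
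$$\rk\delta\,\big(\pmu(F_*)-\pmu(v)\big)=\frac{\deg F+\eta\,m_*(F_*)}{j}-\frac{\eta}{k}.$$
This is negative if $\deg F<0$. If $\deg F=0$, then $F$ lies in the kernel of some non-zero $\varphi$ as above. By the claim $\varphi$ does not kill $1$, so $m_*(F_*)=0$, and the expression is again negative. We have thus defined a morphism $\Phi:H\to\cM_a$.

The map $\Phi$ is injective on reduced subschemes, which are recovered from the Jordan--H\"older factors. Both spaces are irreducible of dimension $2k$, so $\Phi$ is birational. The Hitchin map of $\Sigma$ is proper \cite[Corollary 5.12]{Y}, and multiplication of monic polynomials is a finite map. So the composite of $\Phi$ with the Hitchin map of $\cM_a$ is proper, and $\Phi$ is proper. Both spaces have trivial canonical bundle. The Jacobian of $\Phi$ is therefore a regular function on $H$, and it descends to $\cM_a$. It has no zero outside a subset of codimension two in $\cM_a$, so it has none at all. Hence $\Phi$ is an isomorphism.

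We now compute $\theta$. For $L\in\Pic(\Sigma)$, let $L_k\in\Pic(H)$ be the pull-back of the line bundle on $\Sym^k\Sigma$ defined by $L^{\boxtimes k}$. For a vector bundle $V$ on $\Sigma$, let $V^{[k]}$ be the tautological bundle on $H$, and put $\cD=\det\cO^{[k]}$. Then $\det V^{[k]}=(\det V)_k\otimes\cD^{\rk V}$ (see \cite[Section 5]{EGL}). Identify $(N^\circ)^\vee=\delta^\perp\oplus\Z m^\circ$ with $v^\perp$ by $w\mapsto w-kw(\delta)m_*$. Since $L_{m_*}$ is trivial on our family, we get
\begin{equation}\label{eq:hilb}
\theta(w+jm^\circ)=\theta_\Sigma(w)_k\otimes\cD^j,\qquad w\in\delta^\perp,\ j\in\Z,
\end{equation}
where $\theta_\Sigma$ is the map $\theta$ for $\Sigma$.

Let $g=0$. Then $\theta_\Sigma$ is an isomorphism by Proposition \ref{prop:bal}. So a smooth compactification of $\Sigma$ has finitely generated Picard group, and hence irregularity zero. By Fogarty's theorem \cite{F}, the Picard group of the Hilbert scheme of such a surface is generated by $\cD$ and the bundles $L_k$. Restricting to $H$, we see that $\theta$ is surjective. Suppose that $L_k\otimes\cD^j$ is trivial. Restriction to a general exceptional fibre of $H\to\Sym^k\Sigma$ gives $j=0$. Fixing $k-1$ distinct points then shows that $L$ is trivial away from them, and so $L$ is trivial. Thus $\theta$ is injective.

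Let $g=1$, so that $k=r$. The projection $\Sigma\to J$ gives $q:H\to\Sym^kJ=\Hilb^k(J)$. The universal subscheme over $H$ is reduced, so it maps to the universal divisor. This gives a map $q^*\cO_J^{[k]}\to\cO^{[k]}$. Let $\Gamma$ be the zero divisor of its determinant, so that $\cO(\Gamma)\equiv\cD$ modulo $q^*\Pic(\Sym^kJ)$. A subscheme $Z$ lies outside $\Gamma$ exactly when it is the graph of a function on the divisor $q(Z)$. So $H\setminus\Gamma$ is a vector bundle over $\Sym^kJ$, and its units are constant.

The irreducible divisor of non-reduced subschemes is not contained in $\Gamma$. Near a reduced subscheme, the equation of $\Gamma$ is a Vandermonde determinant in the $J$-coordinates of the points. Hence $\Gamma$ is reduced and irreducible, and
$$\Pic(H)=q^*\Pic(\Sym^kJ)\oplus\Z\cD.$$
Now $\Sym^kJ$ is a $\PP^{k-1}$-bundle over $J$. The group $\delta^\perp$ is generated by $\chi_0$, and $\theta_\Sigma(\chi_0)$ is the pull-back of $\cO_J(-0)$. So $\theta_\Sigma(\chi_0)_k$ comes from a line bundle of degree $-1$ on the fibres $\PP^{k-1}$. By \eqref{eq:hilb}, $\theta$ is an isomorphism.

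Finally, $\cM_{a,\xi}$ is a fibre $K$ of the sum map $H\to\Sigma$, and $K\setminus\Gamma$ is an affine space bundle over $\PP^{k-1}$. So $\Pic(K)$ is freely generated by $\theta_\xi(\chi_0)$ and the components of $\Gamma\cap K$. Translations of $\Sigma$ preserve $\Gamma$, and they give an \'etale covering $K\times\Sigma\to H$. Hence $\Gamma\cap K$ is reduced, and the reduced subschemes are dense in it. These are the images of $k$-tuples with fixed sum whose first two points have the same image $z$ in $J$. For $k\geq 3$ such tuples form an irreducible variety, since the last point is determined by the others. Then $\theta_\xi$ is an isomorphism. For $k=2$ the point $2z$ is prescribed, and there are four components. Then $\Pic(K)\cong\Z^5$.
\end{proof}

We can now prove the main result. For $g=0$, let $W$ be the group of automorphisms of $N$ generated by $s$ and the permutations (P).

\begin{theorem}\label{thm:main}
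Let $v$ be sincere with a non-trivial flag, let $\alpha$ be generic, and let $a\in\fa$ be arbitrary. In particular, $\cM_a$ can be any of the spaces $\cM_{pc}(v,\nu,\alpha)$.
\begin{enumerate}
\item If $g\geq 1$, then $\cM_a$ is non-empty and irreducible, and
$$\theta:\Pic(J)\oplus v^\perp\longrightarrow\Pic(\cM_a)$$
is an isomorphism. So is $\theta_\xi:v^\perp\to\Pic(\cM_{a,\xi})$, unless $g=1$, $r=2$ and exactly one flag is non-trivial. In that case $\Pic(\cM_{a,\xi})\cong\Z^5$.
\item If $g=0$ and $\cM_a\neq\emptyset$, then $\cM_a$ is irreducible and $\theta:v^\perp\to\Pic(\cM_a)$ is surjective. Alternately sorting the multiplicities and applying $s$ leads to a reduced class $\gamma v$, with $\gamma\in W$. If $\gamma v$ has rank one, then $\cM_a$ is a point. Otherwise $\ker\theta$ is generated by those forms $m^x_i\circ\gamma$ which vanish at $v$, and
$$\Pic(\cM_a)\cong\Z^{1+\sum_x(\ell'_x-1)},$$
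where $\ell'_x$ is the number of non-zero multiplicities of $\gamma v$ at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $v$ is primitive because $\alpha$ is generic. By Propositions \ref{prop:indep} and \ref{prop:sym}, we may change $a$ and apply (P) and (H). So (1) follows from Corollary \ref{cor:two}, Lemma \ref{lem:class} and Proposition \ref{prop:hilb}. Together with Proposition \ref{prop:bal}, the same results show for $g=0$ that $\cM_a$ is irreducible and $\theta$ is an isomorphism whenever $v$ is sincere and reduced of rank at least two.

Let $g=0$, and consider a primitive positive class with non-empty moduli space. If all its flags are trivial, then it has rank one. Indeed, a very general connection has an indecomposable underlying bundle, and vector bundles on $\PP^1$ split. The moduli space is then a point. Otherwise, sort the multiplicities. If the resulting class is not reduced, Proposition \ref{prop:sym} replaces it by a primitive positive class of smaller rank with non-empty moduli space. So the process ends at a reduced class $\gamma v$, and the maps $\theta$ for $v$ and $\gamma v$ correspond under $\gamma$.

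Suppose that $\gamma v$ has rank at least two. Let $N_0\subset N$ be the sublattice defined by the vanishing of those $m^x_i$ which vanish at $\gamma v$. In $N_0$ the class $\gamma v$ is sincere and reduced. The restriction $N^\vee\to N_0^\vee$ is surjective, its kernel is generated by these forms $m^x_i$, and $L_w$ depends only on the image of $w$. Now (2) follows from the first paragraph.
\end{proof}

\begin{corollary}\label{cor:full}
Suppose that all $n$ flags are full, $r\geq 2$, $\alpha$ is generic, and $\cM_{pc}(v,\nu,\alpha)$ has positive dimension. Then, for all $g$ and $\nu$,
$$\Pic(\cM_{pc}(v,\nu,\alpha))\cong\Pic(J)\oplus\Z^{1+n(r-1)}.$$
\end{corollary}

\begin{proof}
For $g=0$ the dimension is $(r-1)((n-2)r-2)$. If this is positive, then $n(r-1)\geq 2r$, so $v$ is reduced. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The kernel in Theorem \ref{thm:main}(2) can be non-zero. For $r=3$ and multiplicities $(2,1)$, $(2,1)$, $(2,1)$, $(1,1,1)$, the class $sv$ has multiplicities $(1,1)$, $(1,1)$, $(1,1)$, $(0,1,1)$. So $v^\perp$ has rank six, while the Picard group is $\Z^5$.
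\end{remark}

\begin{remark}\label{rmk:left}
Let $v$ be primitive and sincere with a non-trivial flag, and let $\alpha$ be arbitrary. Then $\cM_a(v,\alpha)$ is open in $\cM_a(v,\alpha')$ for a nearby generic $\alpha'$, so $\theta$ is still surjective. The two spaces are equal if there is no strictly semistable $a$-connection, and then Theorem \ref{thm:main} applies as it stands. Beyond this, we leave open the case of non-generic weights when $v$ is not $3$-connected. For full flags and positive dimension, this concerns only
$$(g,r,n)=(0,2,4),\ (0,3,3),\ (1,2,2),\ (1,3,1),$$
because for $(1,2,1)$ all weights are generic.
\end{remark}

\section{Comparison with the moduli space of parabolic bundles}

Let $\iota:\cM'_a\hookrightarrow\cM_a$ be the open subset where the underlying parabolic bundle is stable, and let $\pi:\cM'_a\to\cM(v,\alpha)$ be the forgetful map. By Lemma \ref{lem:torsor}, $\pi^*$ is an isomorphism on Picard groups. So we have a surjective homomorphism
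$$\rho=(\pi^*)^{-1}\circ\iota^*:\Pic(\cM_a)\longrightarrow\Pic(\cM(v,\alpha)).$$
This is the map which gives \eqref{eq:singh} in \cite{S}.

\begin{theorem}\label{thm:comp}
Let $v$ be sincere with a non-trivial flag, and let $a\in\fa$.
\begin{enumerate}
\item If $g\geq 2$, then $\rho$ is an isomorphism for every system of weights. The same holds with fixed determinant.
\item Let $g\leq 1$, let $\alpha$ be generic, and suppose that $\cM(v,\alpha)\neq\emptyset$. Let $n_\alpha$ be the number of prime divisors of $\fB$ consisting of unstable bundles. Then $\ker\rho$ is free of rank $n_\alpha-\operatorname{rank}(\ker\theta)$. For $g=1$ this rank is the number of decompositions $v=\lambda+\lambda'$ with
$$\pmu(\lambda)>\pmu(\lambda'),\qquad\chi(\lambda,\lambda')=-1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
For positive classes $\lambda$ and $\lambda'$, formula \eqref{eq:chi} can be written as
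\begin{equation}\label{eq:slope}
-\chi(\lambda,\lambda')=\rk\lambda\rk\lambda'\big(g-1+\pmu(\lambda)-\pmu(\lambda')\big)+\sum_x\sum_{i\neq j}m^x_i(\lambda)m^x_j(\lambda')\{\alpha^x_j-\alpha^x_i\},
\end{equation}
where the braces denote the fractional part. The last sum is non-negative, and it is positive if $\lambda+\lambda'$ has a non-trivial flag.

Let $g\geq 2$. By \eqref{eq:slope} and \eqref{eq:sub}, the bundles which are not stable have codimension at least two in $\fB$, and hence in $\fB_\xi$. So $\rho\circ\theta$ and its fixed determinant version are isomorphisms, by Proposition \ref{prop:stack}. Now (1) follows from Theorem \ref{thm:all}.

In (2), the variety $\cM(v,\alpha)$ is projective, so the units on it and on $\cM'_a$ are constant. Hence $\ker\rho$ is freely generated by the prime divisors in $\cM_a\setminus\cM'_a$, and $\ker(\rho\circ\theta)$ is freely generated by the unstable prime divisors of $\fB$. Since $\theta$ is surjective, we have an exact sequence
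$$0\to\ker\theta\to\Z^{n_\alpha}\to\ker\rho\to 0.$$
For $g=0$, the number $n_\alpha$ is finite because $v^\perp$ has finite rank.

For $g=1$ we have $\ker\theta=0$. The Harder--Narasimhan stratum of type $(\lambda_1,\ldots,\lambda_k)$ is non-empty exactly when each $\lambda_i$ is the class of a semistable bundle. It is then irreducible of codimension $-\sum_{i<j}\chi(\lambda_i,\lambda_j)$. By \eqref{eq:slope}, each $-\chi(\lambda_i,\lambda_j)$ is at least $1$. So no unstable stratum is dense, and every positive class contains semistable bundles. The strata of codimension one are therefore exactly those with $k=2$ and $\chi(\lambda_1,\lambda_2)=-1$. They are finite in number, since this equation determines $\deg\lambda_1$ from the multiplicities of $\lambda_1$.
\end{proof}

\begin{remark}\label{rmk:fail}
The bound $g\geq 2$ is sharp, even for full flags and rational generic $\nu=\alpha$. Take $g=1$, $r=2$, $n=1$, $d=-1$ and $\nu=\alpha=(\frac13,\frac23)$. The only decomposition counted in Theorem \ref{thm:comp}(2) has $\deg\lambda=0$ and $m_1(\lambda)=1$. So $\ker\rho\cong\Z$. For $g=0$, $r=2$, $n=4$ and any generic weights for which stable bundles exist, $\cM(v,\alpha)$ is $\PP^1$, whereas $\Pic(\cM_{pc}(v,\nu,\alpha))\cong\Z^5$.
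\end{remark}

\end{document}
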